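# Ando–Hiai log-majorization for multivariate operator means

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Ando–Hiai inequalities of Hiai, Seo and Wada for deformed operator means are bounds on a largest eigenvalue. We strengthen them to weak log-majorizations, which bound the product of the $k$ largest eigenvalues for every $k$. The stronger inequalities hold for all power means of nonnegative order, which solves an open problem of Jeong and Kim. In an explicit range of exponents they hold for every power monotone increasing deformation of a power mean of positive order. We also determine exactly which two-variable means, and which deformations of the Karcher means, satisfy them.

## 1. Introduction

### 1.1 Setting

Let $\mathbb P$ be the set of positive invertible operators on $\ell^2$. Operations on tuples $\mathbf A=(A_1,\dots,A_n)$ are entrywise. As in [HSW], a *mean* is a map $M:\mathbb P^n\to\mathbb P$ that is monotone, congruence invariant, strongly continuous along monotone sequences with limits in $\mathbb P^n$, and satisfies $M(I,\dots,I)=I$. Its adjoint is $M^*(\mathbf A)=M(\mathbf A^{-1})^{-1}$. Every mean also acts on positive definite matrices (Lemma 5).

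Let $\sigma$ be a Kubo–Ando mean with representing function $f_\sigma$. When $f_\sigma$ is nonconstant, the *deformed mean* $M_\sigma(\mathbf A)$ is the unique solution of
$$X=M(X\sigma A_1,\dots,X\sigma A_n).$$
Whenever we deform by $\sigma$, we assume $f_\sigma$ is nonconstant. We write $\#_\alpha$ for the mean with representing function $x^\alpha$.

The mean $\sigma$ is *p.m.i.* (power monotone increasing) if $f_\sigma(x^r)\ge f_\sigma(x)^r$ for all $x>0$ and $r\ge1$. It is *geometrically convex* if $h\mapsto\log f_\sigma(e^h)$ is convex. Geometric convexity implies p.m.i., and Wada [W2] showed that the converse fails.

For a weight $\omega=(w_j)$ with $w_j>0$ and $\sum w_j=1$, let $P_t=P_{\omega,t}$, $-1\le t\le1$, be the power means [LP, LL]. Thus $P_1$ is the arithmetic mean and $P_0=G_\omega$ is the Karcher mean. For $t>0$ we have $P_t=(P_1)_{\#_t}$ and $P_{-t}=P_t^*$.

For a positive operator or matrix $T$ put
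$$\lambda_k(T)=\sup_{\dim E=k}\ \min_{x\in E,\ \|x\|=1}\langle Tx,x\rangle,\qquad \Pi_k(T)=\lambda_1(T)\cdots\lambda_k(T).$$
For matrices, the $\lambda_k(T)$ are the eigenvalues in decreasing order. Write $S\prec_{w\log}T$ if $\Pi_k(S)\le\Pi_k(T)$ for all $k$. For matrices, write $S\prec_{\log}T$ if also $\det S=\det T$.

In these notations a product $ST$ of positive invertible operators stands for $S^{1/2}TS^{1/2}$. This operator is unitarily equivalent to $T^{1/2}ST^{1/2}$, so $\Pi_k(ST)$ is symmetric in $S,T$ and monotone in each.

### 1.2 Previous results

Put $X=M(\mathbf A)$ and let $\lambda_{\min}(X)=\|X^{-1}\|^{-1}$. The main theorem of Hiai, Seo and Wada [HSW, Theorem 3.1] says that each of the properties
$$M(\mathbf A^r)\ge\lambda_{\min}(X)^{r-1}X\quad(r\ge1),\qquad M(\mathbf A^r)\le\lambda_{\min}(X)^{r-1}X\quad(0<r\le1)\tag{1}$$
passes from $M$ to $M_\sigma$ when $\sigma$ is p.m.i. In particular, (1) holds for $(P_t)_\sigma$ when $0\le t\le1$. Related results at the level of the operator norm are due to Wada [W1], Yamazaki [Y2], and Hiai and Lim [HL].

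We study the following stronger property, required for all $\mathbf A$:
$$
\begin{cases}
X\,M(\mathbf A^r)^{-1}\prec_{w\log}X^{1-r}&\text{if }r\ge1,\\[2pt]
X^{-1}M(\mathbf A^r)\prec_{w\log}X^{r-1}&\text{if }0<r\le1.
\end{cases}\tag{$\mathrm L_r$}
$$
**The inequalities (1) are exactly the case $k=1$ of $(\mathrm L_r)$.**

For $r\ge1$, property $(\mathrm L_r)$ and Horn's inequality (3) give $M(\mathbf A^r)^{-1}\prec_{w\log}M(\mathbf A)^{-r}$. Replacing $\mathbf A$ by $\mathbf A^{-1}$ gives the classical form
$$M^*(\mathbf A^r)\prec_{w\log}M^*(\mathbf A)^r.\tag{2}$$
For matrices, (2) yields an inequality in every unitarily invariant norm. It also implies
$$\det M(\mathbf A^r)\ge(\det M(\mathbf A))^r\quad\text{for all tuples of }2\times2\text{ matrices}.\tag{$\mathrm D_r$}$$

To my knowledge, the best results beyond $k=1$ are the following.

* Inequality (2) holds for $\#_\alpha$ (Ando and Hiai [AH]) and for the Karcher mean ([Y1]; see [HSW, §7]). The proofs use the fact that these means commute with antisymmetric tensor powers, which $P_t$ does not for $t\neq0$. The case $M=P_1$ follows from operator concavity.
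* The sequel [HSW2, §3.3] gives weak log-majorizations for perspectives of certain operator convex and operator monotone decreasing functions.
* For $-1\le t<0$, Jeong and Kim [JK] proved $P_t(\mathbf A^p)^{1/p}\prec_{w\log}\exp\sum w_j\log A_j$. At the end of their §3 they posed the open problem whether
$$P_t(\mathbf A^q)^{1/q}\prec_{w\log}P_t(\mathbf A^p)^{1/p}\qquad(0<p\le q).$$
* For $-1\le t<0$, Tomamichel [To] proved in 2026 that $P_t(\mathbf A)$ is weakly log-majorized by the vector $\big((\sum_jw_j\lambda_i(A_j)^t)^{1/t}\big)_i$. This solved a problem of Hiai and Lim.

### 1.3 New results

Say that $M$ satisfies the *Schur condition* if, for positive definite matrices of every size,
$$M(\mathbf B)=I\ \text{ and }\ C_j\prec_{\log}B_j\ \text{for all }j\quad\Longrightarrow\quad\det M(\mathbf C)\le1.\tag{S}$$

**Theorem 1.**

(a) Suppose $M$ satisfies (S), and $M(\mathbf A)\ge I$ implies $M(\mathbf A^r)\ge I$ for all $r\ge1$. Then $M$ and every $M_{\#_\alpha}$, $0<\alpha\le1$, satisfy (S) and $(\mathrm L_r)$ for all $r\ge1$.

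(b) For $0\le t\le1$, the power mean $P_t$ satisfies $(\mathrm L_r)$ for all $r>0$.

(c) Let $0<t\le1$, let $\sigma$ be any p.m.i. mean, and put $a=tf_\sigma'(1)$. Then $(P_t)_\sigma$ satisfies $(\mathrm L_r)$ for $0<r\le a$ and for $r\ge1/a$.

For two variables we obtain a characterization and a full analogue of [HSW, Theorem 3.1].

**Theorem 2.** For a Kubo–Ando mean $\tau$, the following are equivalent:

1. $\tau$ is geometrically convex;
2. $\tau$ satisfies $(\mathrm L_r)$ for all $r>0$;
3. $\tau$ satisfies $(\mathrm D_r)$ for all $r>1$.

If $\tau$ and $\sigma$ have these properties, then so does $\tau_\sigma$.

This covers the logarithmic mean, the Heinz means, and every mean with representing function $\int_0^1x^s\,d\nu(s)$ for a probability measure $\nu$.

The next theorem shows that the restriction on $\sigma$ in Theorem 1(a) is necessary, and that some restriction on $r$ in Theorem 1(c) is necessary.

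**Theorem 3.** The means $(G_\omega)_\sigma$ satisfy $(\mathrm L_r)$ for all weights $\omega$ and all $r\ge1$ if and only if $\sigma=\#_\alpha$ for some $\alpha\in(0,1]$.

For every other $\sigma$ there are a three-variable weight $\omega$ and $\varepsilon>0$ such that $(G_\omega)_\sigma$ violates $(\mathrm D_r)$ for all $r\in(1,1+\varepsilon)$. The same failure occurs for $(P_{\omega,t})_\sigma$ when $0<t\le1$ and $\sigma$ is the logarithmic mean.

**Corollary 4.** Let $n\ge2$, $r>1$ and $s,t\in[-1,1]$. Then
$$P_t(\mathbf A^r)\prec_{w\log}P_s(\mathbf A)^r$$
holds for all tuples of positive definite matrices if and only if $t\le0$ and $rt\le s$. In particular, for $-1\le t<0$ and $0<p\le q$,
$$P_t(\mathbf A^q)^{1/q}\prec_{w\log}P_t(\mathbf A^p)^{1/p},\qquad P_t(\mathbf A)\prec_{w\log}\Big(\sum_jw_jA_j^t\Big)^{1/t}.$$

The first of these two relations solves the Jeong–Kim problem. The second sharpens Tomamichel's theorem, as explained in §6.

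The main tool is Theorem 6. It shows, for an arbitrary mean, that a determinant inequality already implies the corresponding weak log-majorization.

## 2. Preliminaries

We use elementary majorization theory as in [Bh], together with the following facts.

**Horn's inequality.** Since $\Pi_k(T)=\|\wedge^kT\|$,
$$\Pi_k(ST)\le\Pi_k(S)\Pi_k(T),\qquad\text{and hence}\qquad\Pi_k(T)\le\Pi_k(S^{-1})\Pi_k(ST).\tag{3}$$

**Araki's inequality** [Ar]. For positive definite matrices and $0<r\le1$,
$$S^{r/2}T^rS^{r/2}\prec_{\log}(S^{1/2}TS^{1/2})^r.\tag{4}$$

**The comparison principle** [HSW, Theorem 2.1]. The map $M_\sigma$ is a mean, and $M_\sigma(\mathbf B)=I$ if and only if $M(f_\sigma(\mathbf B))=I$. Moreover,
$$M(f_\sigma(\mathbf B))\ge I\Rightarrow M_\sigma(\mathbf B)\ge I,\qquad M(f_\sigma(\mathbf B))\le I\Rightarrow M_\sigma(\mathbf B)\le I.\tag{5}$$

**Power means** [LP, LL]. We have $P_s\le P_t$ for $s\le t$. The equation $P_t(\mathbf B)=I$ means $\sum w_jB_j^t=I$ if $t\ne0$, and $\sum w_j\log B_j=0$ if $t=0$. For matrices, $\det G_\omega(\mathbf B)=\prod(\det B_j)^{w_j}$. Also, $\sum w_j\log B_j\le0$ implies $G_\omega(\mathbf B)\le I$ [Y1, Theorem 1].

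Abbreviate $M^{[\alpha]}=M_{\#_\alpha}$. Then $M^{[\alpha]}(\mathbf B)=I$ if and only if $M(\mathbf B^\alpha)=I$. By congruence invariance, two means can be compared by testing only the tuples at which one of them equals $I$. In particular,
$$(M^{[\alpha]})^{[\beta]}=M^{[\alpha\beta]},\qquad P_t^{[\alpha]}=P_{t\alpha}.$$

**Lemma 5.** Let $M$ be a mean.

(a) For each tuple $\mathbf A$ of positive definite $N\times N$ matrices there is a matrix, denoted $M(\mathbf A)$, such that $M(\mathbf A\oplus cI)=M(\mathbf A)\oplus cI$ for all $c>0$.

(b) If $\delta I\le A_j^{(m)}\le\delta^{-1}I$ and $\mathbf A^{(m)}\to\mathbf A$ strongly, then $M(\mathbf A^{(m)})\to M(\mathbf A)$ strongly.

*Proof.* (a) Congruence by $I\oplus(-I)$ shows that $M(\mathbf A\oplus\mathbf D)$ is block diagonal. Congruence by $I\oplus\sqrt c\,I$ shows that its first block is unchanged when $\mathbf D$ is replaced by $c\mathbf D$. By monotonicity, the first block is therefore independent of $\mathbf D$. Likewise the second block is independent of $\mathbf A$. For $\mathbf D=(cI,\dots,cI)$ it equals $cI$, as one sees by taking $\mathbf A=(cI,\dots,cI)$.

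(b) Let $E_N$ project onto the first $N$ coordinates, and put $R_N=N^{-1}I+\delta^{-1}E_N^\perp$. Suppose self-adjoint operators $H_m$ tend strongly to $0$ and $\|H_m\|\le\delta^{-1}$. Then $H_m-E_N^\perp H_mE_N^\perp\to0$ in norm, so $H_m\le R_N$ for large $m$. Applying this to $A_j^{(m)}-A_j$ and to $(A_j^{(m)})^{-1}-A_j^{-1}$ gives, for large $m$,
$$L_N:=M\big((\mathbf A^{-1}+R_N)^{-1}\big)\le M(\mathbf A^{(m)})\le M(\mathbf A+R_N)=:U_N.$$
Since $R_N\searrow0$, both $L_N$ and $U_N$ tend strongly to $M(\mathbf A)$. The claim follows from
$$\|(M(\mathbf A^{(m)})-L_N)x\|^2\le\delta^{-1}\langle(U_N-L_N)x,x\rangle.\qquad\square$$

Each operator log-majorization in this paper implies its matrix version: apply it to $\mathbf A\oplus cI$, with $c$ large for $(\mathrm L_r)$ and Theorem 6, and with $c$ small for (2).

## 3. From determinants to log-majorization

**Theorem 6.** Let $M$ be any mean and let $0<r<1$. The following are equivalent.

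(i) $\det M(\mathbf A^r)\le(\det M^{[r]}(\mathbf A))^r$ for all tuples of positive definite matrices.

(ii) $X^{-1}M(\mathbf A^r)\prec_{w\log}X^{r-1}$ for all $\mathbf A\in\mathbb P^n$, where $X=M^{[r]}(\mathbf A)$.

The proof combines the change of variables usual in proofs of Ando–Hiai inequalities with a truncation. The truncation is modelled on the argument of Crandall and Tartar [CT] for order-preserving maps on function spaces. Tomamichel [To] also passes from determinants to partial products, but by a different method, using shorted operators.

*Proof.* The matrix version of (ii), with $k$ equal to the size of the matrices, is (i). So assume (i).

For a tuple $\mathbf B$ define
$$T_{\mathbf B}(Y)=M(Y\#_rB_1,\dots,Y\#_rB_n).$$
This is monotone in $Y$ and in $\mathbf B$. If $\mathbf B=Y^{1/2}\mathbf AY^{1/2}$, then
$$T_{\mathbf B}(Y)=Y^{1/2}M(\mathbf A^r)Y^{1/2},\tag{6}$$
and $M^{[r]}(\mathbf A)=Y^{-1}$ holds exactly when $M(\mathbf B^r)=I$.

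Thus (i) says that $\det T_{\mathbf B}(Y)\le(\det Y)^{1-r}$ for **every** positive definite $Y$, whenever $M(\mathbf B^r)=I$. Statement (ii) says that
$$M(\mathbf B^r)=I\quad\Longrightarrow\quad T_{\mathbf B}(Y)\prec_{w\log}Y^{1-r}\ \text{ for every }Y.\tag{7}$$

*Matrices.* Let the size be $N$, let $M(\mathbf B^r)=I$, and fix $k\le N$. Put $c=\lambda_k(Y)$ and $Y'=\max(Y,c)$, defined by functional calculus. Then
$$Y'\ge Y,\qquad Y'\ge cI,\qquad\det Y'=c^{N-k}\Pi_k(Y).$$
Hence $T_{\mathbf B}(Y')\ge T_{\mathbf B}(Y)$ and $T_{\mathbf B}(Y')\ge T_{\mathbf B}(cI)=c^{1-r}I$. The latter inequality bounds the $N-k$ smallest eigenvalues of $T_{\mathbf B}(Y')$ from below. Therefore
$$\Pi_k(T_{\mathbf B}(Y))\le\Pi_k(T_{\mathbf B}(Y'))\le\frac{\det T_{\mathbf B}(Y')}{c^{(1-r)(N-k)}}\le\Big(\frac{\det Y'}{c^{N-k}}\Big)^{1-r}=\Pi_k(Y)^{1-r}.$$

*Operators.* Let $M(\mathbf B^r)=I$. Let $\mathbf C_N$ and $Y_N$ be the compressions of $\mathbf B^r$ and $Y$ to the first $N$ coordinates. Put
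$$Z_N=M(\mathbf C_N),\qquad\mathbf B_N=(Z_N^{-1/2}\mathbf C_NZ_N^{-1/2})^{1/r}.$$
Then $M(\mathbf B_N^r)=I$, so for $N\ge k$ the matrix case gives
$$\Pi_k(T_{\mathbf B_N}(Y_N))\le\Pi_k(Y_N)^{1-r}\le\Pi_k(Y)^{1-r}.$$

Extend all these matrices by the identity. The extensions and their inverses are uniformly bounded. By Lemma 5 and strong continuity of the functional calculus on bounded sets, $Z_N\to I$, $\mathbf B_N\to\mathbf B$ and $T_{\mathbf B_N}(Y_N)\to T_{\mathbf B}(Y)$ strongly.

The last convergence persists if we extend by zero instead. By its definition, each $\lambda_i$ is lower semicontinuous under strong convergence. This proves (7). $\square$

We record two consequences.

**Proposition 7.** Suppose $M$ satisfies Theorem 6(i) for every $r\in(0,1)$.

(a) If $r\ge1$ and $X=M(\mathbf A)$, then $X\,M^{[1/r]}(\mathbf A^r)^{-1}\prec_{w\log}X^{1-r}$.

(b) Let $0<r<1$, $X\in\mathbb P$ and $\mathbf B=X^{-1/2}\mathbf AX^{-1/2}$. If some tuple $\widetilde{\mathbf B}\ge\mathbf B$ satisfies $M(\widetilde{\mathbf B}^r)=I$, then $X^{-1}M(\mathbf A^r)\prec_{w\log}X^{r-1}$.

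*Proof.* (a) The case $r=1$ is trivial. For $r>1$ put $W=M^{[1/r]}(\mathbf A^r)$. Apply Theorem 6 to the exponent $1/r$ and the tuple $\mathbf A^r$, and then use (3):
$$\Pi_k(XW^{-1})\le\Pi_k(W^{-1})^{1-1/r}\le\big(\Pi_k(X^{-1})\,\Pi_k(XW^{-1})\big)^{1-1/r}.$$
Rearranging gives $\Pi_k(XW^{-1})\le\Pi_k(X^{-1})^{r-1}$.

(b) By (6) and (7),
$$X^{-1/2}M(\mathbf A^r)X^{-1/2}=T_{\mathbf B}(X^{-1})\le T_{\widetilde{\mathbf B}}(X^{-1})\prec_{w\log}X^{r-1}.\qquad\square$$

## 4. The positive results

**Lemma 8.**

(a) Condition (S) implies Theorem 6(i) for all $0<r<1$.

(b) If $M$ satisfies (S), then so does $M^{[\alpha]}$ for $0<\alpha\le1$.

(c) Condition (S) holds for $P_t$, $0\le t\le1$, and for every geometrically convex Kubo–Ando mean.

*Proof.* (a) Put $X=M^{[r]}(\mathbf A)$ and $\mathbf B=X^{-1/2}\mathbf AX^{-1/2}$, so that $M(\mathbf B^r)=I$. By (4), $X^{-r/2}A_j^rX^{-r/2}\prec_{\log}B_j^r$. Now (S) gives $(\det X)^{-r}\det M(\mathbf A^r)\le1$.

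(b) Suppose $M(\mathbf B^\alpha)=I$ and $C_j\prec_{\log}B_j$. Put $X=M^{[\alpha]}(\mathbf C)$ and $\mathbf D=X^{-1/2}\mathbf CX^{-1/2}$. Then $M(\mathbf D^\alpha)=I$, so
$$X^\alpha=M(X^{\alpha/2}\mathbf D^\alpha X^{\alpha/2}).$$
By (4), $X^{\alpha/2}D_j^\alpha X^{\alpha/2}\prec_{\log}C_j^\alpha\prec_{\log}B_j^\alpha$. Condition (S) for $M$ gives $\det X^\alpha\le1$.

(c) Let $\mathbf B,\mathbf C$ be as in (S), of size $N$. For $P_0$, use the determinant formula. For $P_1$, log-majorization gives $\operatorname{tr}C_j\le\operatorname{tr}B_j$. Hence $\operatorname{tr}P_1(\mathbf C)\le N$, and $\det P_1(\mathbf C)\le1$ by the arithmetic–geometric mean inequality. Part (b) then covers $P_t=P_1^{[t]}$.

Now let $\tau$ be geometrically convex, let $f=f_\tau$, and suppose $B_1\tau B_2=I$. With $D=B_1^{-1/2}B_2B_1^{-1/2}$ we have
$$B_1=f(D)^{-1},\qquad B_2=Df(D)^{-1}.\tag{8}$$
Both $f(x)$ and $x/f(x)$ are nondecreasing, so $\lambda_i(D)=\lambda_i(B_1^{-1})\lambda_i(B_2)$. Log-majorization is preserved by inversion, so (3) gives
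$$\Pi_k(C_1^{-1}C_2)\le\Pi_k(C_1^{-1})\Pi_k(C_2)\le\Pi_k(B_1^{-1})\Pi_k(B_2)=\Pi_k(D),$$
with equality for $k=N$. Since $\log f(e^h)$ is convex, Karamata's inequality yields
$$\det(C_1\tau C_2)=\det C_1\,\det f(C_1^{-1/2}C_2C_1^{-1/2})\le\det B_1\,\det f(D)=1.\qquad\square$$

### Proof of Theorem 1

Property $(\mathrm L_1)$ is trivial, so we assume $r\neq1$.

**(a)** By Lemma 8, $M^{[\alpha]}$ satisfies (S), and Proposition 7 applies to it. Let $r>1$. If $M(\mathbf B^{\alpha/r})=I$, then $M(\mathbf B^\alpha)\ge I$ by hypothesis, and so $M^{[\alpha]}(\mathbf B)\ge I$ by (5). Thus $M^{[\alpha/r]}\le M^{[\alpha]}$. For $X=M^{[\alpha]}(\mathbf A)$, Proposition 7(a) now gives
$$\Pi_k\big(X\,M^{[\alpha]}(\mathbf A^r)^{-1}\big)\le\Pi_k\big(X\,M^{[\alpha/r]}(\mathbf A^r)^{-1}\big)\le\Pi_k(X^{1-r}).$$
The case $\alpha=1$ is $M$ itself.

**(b)** For $r>1$, use Proposition 7(a) and $P_{t/r}\le P_t$ in the same way.

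For $r<1$, apply Proposition 7(b) with $X=P_t(\mathbf A)$. If $t=0$, take $\widetilde{\mathbf B}=\mathbf B$. If $t>0$, then $\sum w_jB_j^t=I$, and we take
$$\widetilde B_j=\big((1-r)I+rB_j^t\big)^{1/(rt)}.$$
Then $\sum w_j\widetilde B_j^{rt}=I$. The scalar inequality $1-r+rx\ge x^r$ and functional calculus give $\widetilde B_j\ge B_j$.

**(c)** Put $f=f_\sigma$ and $K=(P_t)_\sigma$. The p.m.i. property gives $f(x)\ge f(x^{1/p})^p\to x^{f'(1)}$ as $p\to\infty$. Together with the concavity of $f^t$, this yields
$$x^a\le f(x)^t\le1+a(x-1).\tag{9}$$
The equation $K(\mathbf B)=I$ means $\sum w_jf(B_j)^t=I$. By (9), it implies $\sum w_jB_j^a\le I\le\sum w_jB_j$. Hence $P_a\le K\le P_1$ by (5).

If $r\ge1/a$, then $P_{1/r}\le K\le P_1$. Proposition 7(a) for $P_1$ gives
$$\Pi_k\big(K(\mathbf A)K(\mathbf A^r)^{-1}\big)\le\Pi_k\big(P_1(\mathbf A)P_{1/r}(\mathbf A^r)^{-1}\big)\le\Pi_k(P_1(\mathbf A)^{-1})^{r-1}\le\Pi_k(K(\mathbf A)^{-1})^{r-1}.$$

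If $r\le a$, put $X=K(\mathbf A)$, $\mathbf B=X^{-1/2}\mathbf AX^{-1/2}$ and
$$\widetilde B_j=\Big(\big(1-\tfrac ra\big)I+\tfrac ra\,f(B_j)^t\Big)^{1/r}.$$
Then $P_1(\widetilde{\mathbf B}^r)=I$. Also $\widetilde B_j\ge B_j$, because $1-\frac ra+\frac raf(x)^t\ge f(x)^{tr/a}\ge x^r$. Apply Proposition 7(b) to $P_1$, and use $K(\mathbf A^r)\le P_1(\mathbf A^r)$. $\square$

### Proof of Theorem 2, except for 3 ⇒ 1

Let $\tau$ be geometrically convex and $f=f_\tau$. By Lemma 8, Proposition 7 applies to $\tau$. For $0<\alpha\le1$, the mean $\tau^{[\alpha]}$ has representing function $f(x^\alpha)^{1/\alpha}$. This is at most $f(x)$ because $\tau$ is p.m.i. So Proposition 7(a) gives $(\mathrm L_r)$ for $r\ge1$.

For $r<1$, take $X=A_1\tau A_2$ in Proposition 7(b). Then $\mathbf B$ has the form (8). Put
$$\widetilde B_1=f(D^r)^{-1/r},\qquad\widetilde B_2=Df(D^r)^{-1/r}.$$
These satisfy $\widetilde{\mathbf B}\ge\mathbf B$ and $\widetilde B_1^r\,\tau\,\widetilde B_2^r=I$. This proves 1 ⇒ 2. The implication 2 ⇒ 3 is immediate.

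Suppose $\sigma$ is also geometrically convex. By [HSW, Theorem 2.7], $\tau_\sigma$ is a Kubo–Ando mean. The function
$$\Phi(u,v)=\log(e^u\,\tau\,e^v)=u+\log f(e^{v-u})$$
is convex and nondecreasing in each variable. Hence
$$\Psi(h,y)=\Phi\big(\log f_\sigma(e^{-y}),\ \log f_\sigma(e^{h-y})\big)$$
is convex. It is strictly decreasing in $y$ and vanishes at $y=\log f_{\tau_\sigma}(e^h)$. The epigraph of $h\mapsto\log f_{\tau_\sigma}(e^h)$ is therefore the convex set $\{\Psi\le0\}$. So $\tau_\sigma$ is geometrically convex. $\square$

## 5. The converse results

For $a,d>0$ and $z\in\mathbb R$ put
$$B(a,d,z)=\begin{pmatrix}a&az\\az&d+az^2\end{pmatrix}.$$
Its determinant is $ad$. For vectors $\mathbf a,\mathbf d,\mathbf z$, let $\mathbf B(\mathbf a,\mathbf d,\mathbf z)$ be the corresponding tuple.

**Lemma 9.** If $M$ satisfies $(\mathrm D_r)$ along a sequence of exponents $r>1$ tending to $1$, then
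$$\det M(\mathbf B(\mathbf a,\mathbf d,\mathbf z))\ge\det M(\mathbf B(\mathbf a,\mathbf d,\mathbf 0)).$$

*Proof.* Fix $\theta\in(0,1)$. For $r$ in the sequence put $\eta=\theta^{1/(r-1)}$, so that $\eta\to0$. Define
$$\Delta=\operatorname{diag}(1,\eta),\qquad A_j=\Delta B(a_j,d_j,z_j)\Delta,\qquad C_j=\Delta^{-r}A_j^r\Delta^{-r}.\tag{10}$$
Then $A_j\to\operatorname{diag}(a_j,0)$, and its eigenvalues satisfy $\mu_1\to a_j$ and $\mu_2\to0$. Consequently $(C_j)_{11}\to a_j$ and $\det C_j=(a_jd_j)^r\to a_jd_j$. Moreover,
$$(C_j)_{12}=\eta^{1-r}a_jz_j\,\frac{\mu_1^r-\mu_2^r}{\mu_1-\mu_2},\tag{11}$$
which tends to $a_jz_j/\theta$. Thus $C_j\to B(a_j,d_j,z_j/\theta)$.

By congruence invariance, $(\mathrm D_r)$ gives $\det M(\mathbf C)\ge(\det M(\mathbf B(\mathbf a,\mathbf d,\mathbf z)))^r$. In the limit,
$$\det M(\mathbf B(\mathbf a,\mathbf d,\mathbf z/\theta))\ge\det M(\mathbf B(\mathbf a,\mathbf d,\mathbf z)).$$
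Replace $\mathbf z$ by $\theta\mathbf z$ and let $\theta\to0$. $\square$

**Proof of Theorem 2, 3 ⇒ 1.** Given $a,x>0$, choose $z$ with $2+z^2=x+x^{-1}$. Then $B(a,a,z)$ has eigenvalues $ax$ and $a/x$. Lemma 9, applied to the pair $(I,B(a,a,z))$, gives
$$f_\tau(ax)f_\tau(a/x)\ge f_\tau(a)^2.$$
So the continuous function $\log f_\tau(e^h)$ is midpoint convex, hence convex. $\square$

Now fix $t\in[0,1]$ and $\sigma$, and write $K_\omega=(P_{\omega,t})_\sigma$. Put $g=\log f_\sigma$ if $t=0$, and $g=f_\sigma^t-1$ if $t>0$. Then $g$ is smooth, $g(1)=0$ and $g'>0$. By §2, for matrices,
$$\sum_jw_j\,g(X^{-1/2}B_jX^{-1/2})\le0\quad\Longrightarrow\quad K_\omega(\mathbf B)\le X,\tag{12}$$
and equality on the left gives equality on the right. Let $\gamma(h)=g(e^h)$.

**Proposition 10.** Suppose that, for each three-variable weight $\omega$, the mean $K_\omega$ satisfies $(\mathrm D_r)$ along some sequence of exponents $r>1$ tending to $1$. Then either $\gamma$ is linear, or there is $c>0$ such that $\gamma''\ge c\gamma'$ on $\mathbb R$.

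*Proof.* We write $g[\cdot,\cdot]$ and $g[\cdot,\cdot,\cdot]$ for divided differences.

*Step 1: a second-order condition.* Suppose that
$$\sum w_jg(a_j)=\sum w_jg(d_j)=\sum w_ja_jz_j\,g[a_j,d_j]=0.\tag{13}$$
Define
$$\pi_1=\sum w_ja_jg'(a_j),\qquad u_1=\sum w_jz_j^2a_j^2\,g[a_j,a_j,d_j],$$
$$\pi_2=\sum w_jd_jg'(d_j),\qquad u_2=\sum w_jz_j^2\big(a_j^2\,g[a_j,d_j,d_j]+a_jg'(d_j)\big).$$
We claim that
$$u_1/\pi_1+u_2/\pi_2\ge0.\tag{14}$$

If not, choose $\xi_i>u_i/\pi_i$ with $\xi_1+\xi_2<0$. Put $X_\epsilon=I+\epsilon^2\operatorname{diag}(\xi_1,\xi_2)$ and $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. Then
$$X_\epsilon^{-1/2}B(a,d,\epsilon z)X_\epsilon^{-1/2}=\operatorname{diag}(a,d)+\epsilon azJ+\epsilon^2\operatorname{diag}(-a\xi_1,\ az^2-d\xi_2)+O(\epsilon^3).$$
By the Daleckii–Krein expansion, $g$ of this matrix equals
$$\begin{aligned}&\operatorname{diag}(g(a),g(d))+\epsilon\,az\,g[a,d]\,J\\
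&\quad+\epsilon^2\operatorname{diag}\Big(a^2z^2g[a,a,d]-a\xi_1g'(a),\ \ a^2z^2g[a,d,d]+(az^2-d\xi_2)g'(d)\Big)+O(\epsilon^3).\end{aligned}$$
Summing over $j$ and using (13), we obtain
$$\sum_jw_j\,g\big(X_\epsilon^{-1/2}B(a_j,d_j,\epsilon z_j)X_\epsilon^{-1/2}\big)=\epsilon^2\operatorname{diag}(u_1-\pi_1\xi_1,\ u_2-\pi_2\xi_2)+O(\epsilon^3).$$
This is negative definite for small $\epsilon\neq0$. By (12), for small $\epsilon\neq0$,
$$\det K_\omega(\mathbf B(\mathbf a,\mathbf d,\epsilon\mathbf z))\le\det X_\epsilon<1=\det K_\omega(\mathbf B(\mathbf a,\mathbf d,\mathbf 0)).$$
This contradicts Lemma 9 and proves (14).

*Step 2: a small third weight.* Fix $w\in(0,1)$. Call a pair $(x_1,x_2)$ *balanced* if $wg(x_1)+(1-w)g(x_2)=0$, and put
$$p(x_1,x_2)=wx_1g'(x_1)+(1-w)x_2g'(x_2).$$
Take balanced pairs $(a_1,a_2)$ and $(d_1,d_2)$, and let $p_1$ and $p_2$ be their respective values of $p$. Fix $h\in\mathbb R$. For small $\delta>0$ set
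$$\omega=\big((1-\delta)w,\ (1-\delta)(1-w),\ \delta\big),\qquad a_3=d_3=e^h,\qquad z_2=0,\quad z_3=1.$$
Since $g'>0$, we can satisfy (13) by changing $a_1$ and $d_1$ by $O(\delta)$ and choosing $z_1=O(\delta)$. Then $\pi_i\to p_i$ as $\delta\to0$.

At $x=e^h$ we have $xg'(x)=\gamma'(h)$ and $x^2g''(x)=\gamma''(h)-\gamma'(h)$. Hence
$$u_1=\tfrac\delta2\big(\gamma''(h)-\gamma'(h)\big)+O(\delta^2),\qquad u_2=\tfrac\delta2\big(\gamma''(h)+\gamma'(h)\big)+O(\delta^2).$$
Dividing (14) by $\delta$ and letting $\delta\to0$ gives
$$\gamma''(h)\ge\frac{p_2-p_1}{p_2+p_1}\,\gamma'(h)\qquad\text{for all }h.\tag{15}$$
Taking the two pairs equal shows that $\gamma''\ge0$.

*Step 3: the alternative.* The pair $(1,1)$ is balanced for every $w$, and $p(1,1)=\gamma'(0)$. Suppose that for some $w$, some balanced pair has a different value of $p$. Order these two pairs so that $p_2>p_1$. Then (15) gives the second alternative.

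Otherwise, given $h_1<0<h_2$, choose $w$ so that $(e^{h_1},e^{h_2})$ is balanced. The equality $p(e^{h_1},e^{h_2})=\gamma'(0)$ becomes
$$\frac{\gamma'(h_1)-\gamma'(0)}{\gamma(h_1)}=\frac{\gamma'(h_2)-\gamma'(0)}{\gamma(h_2)}.$$
Both sides therefore equal a constant $c$, and so $\gamma''=c\gamma'$. Since $\gamma''\ge0$, either $c>0$ or $\gamma$ is linear. $\square$

**Proof of Theorem 3.** If $\sigma=\#_\alpha$, then $(G_\omega)_\sigma=G_\omega$, and Theorem 1(b) applies. In the remaining cases it suffices to show that both alternatives in Proposition 10 fail.

Let $t=0$, and suppose $f_\sigma$ is not a power. Then $\gamma$ is not linear. Since $f_\sigma$ is positive and concave,
$$0<\gamma'(h)=e^hf_\sigma'(e^h)/f_\sigma(e^h)\le1.$$
An inequality $\gamma''\ge c\gamma'$ with $c>0$ would give $\gamma'(h)\ge\gamma'(0)e^{ch}$ for $h>0$, which is impossible.

Let $t>0$ and $f_\sigma(x)=(x-1)/\log x$. Then $\gamma(h)+1\sim|h|^{-t}$ as $h\to-\infty$, so $\gamma$ is not linear. An inequality $\gamma''\ge c\gamma'$ with $c>0$ would give $\gamma'(h)\le\gamma'(0)e^{ch}$ for $h<0$. Integrating would give $\gamma(h)+1=O(e^{ch})$, a contradiction. $\square$

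For example, the arithmetic mean deformed by the logarithmic mean satisfies (1) for all $r$, by [HSW]. It satisfies $(\mathrm L_r)$ for $r\le\frac12$ and $r\ge2$, by Theorem 1(c). For a suitable weight it violates $(\mathrm L_r)$ for all $r>1$ close to $1$.

## 6. Power means

**Proof of Corollary 4.** Let $0\le u\le1$. Proposition 7(a) for $P_u$, together with (3), gives $P_{u/r}(\mathbf A^r)^{-1}\prec_{w\log}P_u(\mathbf A)^{-r}$. Replacing $\mathbf A$ by $\mathbf A^{-1}$ gives
$$P_{-u/r}(\mathbf A^r)\prec_{w\log}P_{-u}(\mathbf A)^r.$$
If $t\le0$ and $rt\le s$, take $u=\max(-s,0)$. Then $t\le-u/r$ and $-u\le s$. Monotonicity of the power means in their order proves sufficiency.

Conversely, scalars force $rt\le s$. Suppose $t>0$. Use (10) with $r$ fixed and $\eta\to0$, taking all $a_j=d_j=1$ and $\mathbf z=(1,0,\dots,0)$. Then $C_j=I$ for $j\ge2$, while $\|C_1\|\to\infty$ by (11). Therefore
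$$\eta^{-2r}\det P_t(\mathbf A^r)=\det\big(w_1C_1^t+(1-w_1)I\big)^{1/t}\longrightarrow\infty.$$
On the other hand, $\eta^{-2r}(\det P_s(\mathbf A))^r$ does not depend on $\eta$. So the weak log-majorization fails.

For the first special case, take $s=t$, $r=q/p$ and the tuple $\mathbf A^p$. For the second, take $s=-1$, $r=1/|t|$ and the tuple $\mathbf A^{|t|}$. Both are trivial when $r=1$. $\square$

Combining Corollary 4 with the Lie–Trotter formula [HSW, (3.16)] gives, for $-1\le t<0$ and every unitarily invariant norm,
$$\big|\!\big|\!\big|P_t(\mathbf A^p)^{1/p}\big|\!\big|\!\big|\ \nearrow\ \Big|\!\Big|\!\Big|\exp\sum_jw_j\log A_j\Big|\!\Big|\!\Big|\qquad\text{as }p\searrow0.$$
In [HSW] and [JK], this monotonicity was obtained only for the operator norm.

To recover Tomamichel's theorem, use Ky Fan's majorization $\lambda(\sum w_jA_j^t)\prec\sum w_j\lambda(A_j^t)$. For $t<0$ the function $t^{-1}\log x$ is convex, so
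$$\lambda(P_t(\mathbf A))\prec_{w\log}\lambda\Big(\big(\textstyle\sum_jw_jA_j^t\big)^{1/t}\Big)\prec_{w\log}\Big(\big(\textstyle\sum_jw_j\lambda_i(A_j)^t\big)^{1/t}\Big)_i .$$
The comparison of the two outer terms is the main theorem of [To].

**What remains open.** For $t>0$ and $n\ge3$, we have not characterized the $\sigma$ for which $(P_t)_\sigma$ satisfies $(\mathrm L_r)$ for all $r$ near $1$ and all weights. Theorem 1(b) shows that $\sigma=\#_\alpha$ is sufficient, and Proposition 10 gives a necessary condition.
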